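\documentclass[11pt]{amsart}
\usepackage{amssymb,longtable,array}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\le{\leqslant}
\def\ge{\geqslant}

\title{A short walk through the del Pezzo zoo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the Cheltsov--Shramov classification of quasismooth well-formed
del Pezzo hypersurfaces in weighted projective spaces. The proof uses only
divisibility of integers, and needs neither a classification of
singularities nor a computer.
\end{abstract}

\maketitle

The ground field is $\mathbb{C}$.

\section{Introduction}
\label{section:intro}

Fix positive integers $a_0\le a_1\le a_2\le a_3$, and consider the surface
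$$
X=\big\{\phi(x_0,x_1,x_2,x_3)=0\big\}\subset\mathbb{P}(a_0,a_1,a_2,a_3)
$$
cut out by a polynomial $\phi$ of weighted degree $d$.

\begin{definition}
\label{definition:basic}
We call $X$ \emph{quasismooth} if the partial derivatives of $\phi$ have no
common zero in $\mathbb{C}^4\setminus\{0\}$. We call it \emph{well-formed}
if no prime divides three of the weights $a_i$, and the greatest common
divisor of any two weights divides $d$. We call it \emph{non-degenerate} if
$d$ is not one of the weights.
\end{definition}

Assume that $X$ has these three properties, and define its index by
$$
I=a_0+a_1+a_2+a_3-d.
$$
By adjunction, $X$ is a del Pezzo surface exactly when $I>0$. We assume this
too.

Johnson and Koll\'ar \cite{JK} found all cases with $I=1$ using a computer.
Boyer, Galicki and Nakamaye \cite{BGN} extended the search to $I\le 10$
under the restriction $I<3a_0/2$, which comes from the study of
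K\"ahler--Einstein metrics. The answer for an arbitrary index is due to
Cheltsov and Shramov.

\begin{theorem}[{cf. \cite[Theorem~2.2]{CS}}]
\label{theorem:main}
At least one of the following holds:
\begin{itemize}
\item $(a_0,a_1,a_2,a_3,d)=(I-k,I+k,a,a+k,2a+k+I)$ with integers
$0\le k<I$ and $a\ge I+k$;
\item $I=a_i+a_j$ with $i\ne j$;
\item $I=a_i+a_j/2$ with $i\ne j$;
\item the weights, the degree and the index of $X$ appear in
Table~\ref{table:series} or in Table~\ref{table:sporadic}.
\end{itemize}
\end{theorem}

Every entry of our tables is an entry of the tables in \cite{CS}, and the
entries that we drop are not well-formed (see Remark~\ref{remark:tables}).
So Theorem~\ref{theorem:main} contains the original statement.

The proof in \cite{CS} starts from the classification of isolated rational
quasihomogeneous hypersurface singularities of dimension three by Yau and Yu
\cite{YY}. This is a long list of exponents for nineteen classes of
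polynomials, completed with the help of Maple. Cheltsov and Shramov add four
missing entries to it, and compare analytic equivalence of singularities with
equivalence that respects the weights. Then every entry has to be tested for
well-formedness, and they show how to do this in eleven examples.
Paemurru \cite{Pa} and Jeong, Kim and Won \cite{JKW} later made the first
three alternatives of Theorem~\ref{theorem:main} explicit. For the
completeness of the classification both papers ultimately rely on \cite{CS},
and we know of no other proof.

The aim of this note is to prove Theorem~\ref{theorem:main} directly from
Definition~\ref{definition:basic}. Quasismoothness is used only at the four
coordinate points, where it gives four divisibility relations. By
well-formedness, these relations force many pairs of weights to be coprime.
We use this from the start, so that the singularities which make the list of
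\cite{YY} long never have to be enumerated. The relations for the two largest
weights leave fourteen possibilities (Section~\ref{section:result}). They
fall into four groups, which are solved in
Sections~\ref{section:rigid}--\ref{section:D}. The proof is still a case
analysis, as one expects when the answer has $25$ series and $65$ sporadic
members. But no outside result is used, and all cases are written out.

The idea of reading the conditions at the coordinate points as linear
equations, and of bounding their coefficients starting from the largest
weight, comes from \cite{JK}. The two largest weights are eliminated by hand
in a similar way in \cite{Pa}, inside the second and third alternatives of
Theorem~\ref{theorem:main}. Mayanskiy \cite{Ma} uses elimination and
coprimality for surfaces of codimension two, leaving the sporadic cases to a
computer. Our contribution is an arrangement of the elimination that can be
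carried to the end by hand, for all indices at once.

\begin{remark}
If $I<3a_0/2$, then the second and third alternatives of
Theorem~\ref{theorem:main} are impossible. If $I=1$, then the first one reads
$(1,1,a,a,2a+1)$, and well-formedness gives $a=1$. In particular, we obtain
a computer-free proof that the list of \cite{JK} is complete.
\end{remark}

\section{Numerical result}
\label{section:result}

From now on we write $(x,y,z,w)=(a_0,a_1,a_2,a_3)$; these letters denote
weights, not coordinates. The letters $u,v$ stand for $x,y$ \emph{in either
order}. Weights in different positions count as different weights, even if
they are equal as numbers.

\begin{definition}
Let $a$ be a weight, and let $t$ be $0$ or another weight. We say that $a$
\emph{points to} $t$, and write $a\to t$, if $a$ divides $d-t$.
\end{definition}

The next lemma and well-formedness will be used constantly, often without
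reference.

\begin{lemma}
\label{lemma:arrows}
Every weight $a$ points to some $t\le d$. If $a$ points to a weight $b$, then
$a$ is coprime to each of the two remaining weights.
\end{lemma}

\begin{proof}
The polynomial $\phi$ contains a monomial $x_i^m$ or $x_i^mx_j$, since
otherwise all its partial derivatives vanish on the $x_i$-axis. This is the
first claim. If $a\to b$, then a prime dividing $a$ and a third weight
divides $d$, and hence $b$. So it divides three weights, which is impossible.
\end{proof}

\begin{theorem}
\label{theorem:numerical}
Suppose that none of the following holds, for either order of $u,v$:
\begin{itemize}
\item[(S1)] $d$ is the sum of two weights;
\item[(S2)] $d=2w=2z+u$;
\item[(S3)] $d=2w+u=2z+v$.
\end{itemize}
Then $(x,y,z,w,d,I)$ appears in Table~\ref{table:series} or in
Table~\ref{table:sporadic}.
\end{theorem}

This implies Theorem~\ref{theorem:main}. Indeed, in case (S1) the index is
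the sum of the other two weights, and in case (S2) it equals $v+u/2$. In case
(S3) put $k=w-z\ge 0$ and $a=z$. Then $u=I-k$ and $v=I+k$, which is the first
alternative of Theorem~\ref{theorem:main}.

In the rest of the paper we exclude (S1), (S2) and (S3).

\begin{lemma}
\label{lemma:types}
The weights are of one of the following types.
\begin{itemize}
\item \emph{Rigid types:} $(z,w,d)=(pg,qg,rg)$, where $g$ is an integer and
$(p,q,r)$ is one of
$$
(1,1,3),\ (1,2,4),\ (2,3,6),\ (2,3,8),\ (2,5,10),\ (3,4,12).
$$
\item \emph{Narrow types}, in which $v<z<w$:
$$
\begin{array}{ll}
(\mathrm{N}_1)\ \ d=3w=3z+u,\qquad & (\mathrm{N}_2)\ \ d=2w+z=3z+u,\\
(\mathrm{N}_3)\ \ d=2w+u=4z, & (\mathrm{N}_4)\ \ d=2w=4z+u.
\end{array}
$$
\item Four more types, in which $z<w$:
$$
\begin{array}{ll}
(\mathrm{A})\ \ d=2w+u=2z+w,\qquad & (\mathrm{B})\ \ d=2w+u=3z,\\
(\mathrm{C})\ \ d=2w=3z+u, & (\mathrm{D})\ \ d=2w+u=3z+v.
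\end{array}
$$
\end{itemize}
\end{lemma}

\begin{proof}
The degree $d$ is neither a weight nor a sum of two weights, and
$d<x+y+z+w$. So Lemma~\ref{lemma:arrows} applied to $w$ shows that $d$ is one
of $2w$, $2w+u$, $2w+z$, $3w$. If $z=w$, then $w\mid d$ and $d\ne 2w$, which
gives the type $(1,1,3)$. Assume that $z<w$.

Let $d=2w$, so that $2z<d<2(u+v+z)$. Here $z\to w$ implies $z\to 0$. If
$z\to 0$, then $d/z\in\{3,4,5\}$, and the type is rigid. Otherwise $d=mz+u$
with $z<mz<u+2v+2z\le 5z$. The values $m=2,3,4$ give (S2), C and
$\mathrm{N}_4$.

Let $d>2w$. Then $I>0$ gives $w<2z$. Hence
$$
2z<d<5z,\qquad z<d-w<3z,\qquad z<d-t<4z\quad\text{for }t\in\{x,y\}.
$$
By Lemma~\ref{lemma:arrows} applied to $z$, the degree is one of
$3z$, $4z$, $2z+w$, $2z+t$, $3z+t$. If $d=2w+z$ or $d=3w$, then $d>2z+w$.
Only $4z$ and $3z+t$ remain, and we get $(2,3,8)$, $(3,4,12)$, $\mathrm{N}_2$
or $\mathrm{N}_1$.

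Finally, let $d=2w+u$. If $z\to u$, then $z$ divides $2w$ and is coprime to
$v$ and $w$. As $z<w<2z$, this forces $(v,z,w)=(1,2,3)$, and then $I=0$. So
$d$ is one of $3z$, $4z$, $2z+w$, $2z+v$, $3z+v$. These give B,
$\mathrm{N}_3$, A, (S3) and D.

In $\mathrm{N}_1$, $\mathrm{N}_2$ and $\mathrm{N}_4$ we have $z\ge u\ge 2$ and
$z\to u$, so $v\ne z$. Weights of type $\mathrm{N}_3$ with $v=z$ are also of
type D, and we count them there.
\end{proof}

It remains to impose the relations for $u$ and $v$. The type determines $d$,
so we record only the weights of a solution. ``Series $j$'' means row $j$ of
Table~\ref{table:series}. Every solution that is not assigned to a series is
an entry of Table~\ref{table:sporadic}.

\section{Rigid types}
\label{section:rigid}

Here $g$ is coprime to $x$ and to $y$. Call a weight \emph{small} if it
divides one of $r$, $r-p$, $r-q$. Then each of $x,y$ is small or points to
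the other one. The number $\gcd(x,y)$ divides $r$ and is coprime to $pq$.
So it divides $3$ for the type $(1,1,3)$, and equals $1$ for the other five
types. When $y\to x$, we write
$$
rg=my+x,
$$
and then $x$ is small or divides $(m-1)y$.

\begin{lemma}
Theorem~\ref{theorem:numerical} holds for the types $(1,1,3)$, $(1,2,4)$ and
$(2,3,6)$.
\end{lemma}

\begin{proof}
For these types $I=x+y-g$. If $y\to x$, then $I>0$ reads $(m-r)y<(r-1)x$.

\smallskip
\emph{Type $(1,1,3)$.} The case $g=1$ is (S3). So $y<g<x+y$ and $x\ge 2$.
Coprimality excludes $(x,y)=(2,2)$ and $(2,3)$. Hence $y$ is small only if
$x=y=3$, and $y\to x$ in all cases. We have $m\in\{3,4\}$, and $x$ is small
or divides $3(m-1)$.

If $m=3$, then $g=y+x/3$. Either $x=3$, or $x=6$ and $3\mid y$. Since $g$ is
coprime to $x$, we get series 1, 2 and 3. If $m=4$, then $x\in\{2,3,9\}$,
$y<2x$ and $3\mid x+y$. We get $(3,3,5,5)$, $(9,12,19,19)$ and
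$(9,15,23,23)$.

\smallskip
\emph{Type $(1,2,4)$.} The case $g=1$ is $(1,1,1,2)$, which lies in series 19.
Otherwise $2\le x<y<g<x+y$. If $y$ is small, coprimality leaves only
$(3,4,5,10)$.

If $y\to x$, then $y$ is odd, so $\gcd(x,4)=\gcd(m,4)$. Also $4\le m\le 6$,
and $x$ divides $4$, $3$ or $m-1$. Thus $(x,m)$ is $(4,4)$, $(3,5)$ or
$(2,6)$. In the first case $g=y+1$ and $x$ are both even. In the third case
$I>0$ gives $y<3$, contrary to $x<y$. In the second case $y<9$ and
$4\mid y+3$, which gives $(3,5,7,14)$.

\smallskip
\emph{Type $(2,3,6)$.} We have $y/2\le g<x+y$. If $y$ is small, the pairwise
coprime triples $(x,y,g)$ are
$$
(1,1,1),\ (1,2,1),\ (1,3,2),\ (1,4,3),\ (3,4,5),\ (1,6,5),\ (5,6,7).
$$
The first gives a member of series 4, and the second is (S2). In the last one
$x$ points nowhere. The others give $(1,3,4,6)$, $(1,4,6,9)$, $(3,4,10,15)$
and $(1,6,10,15)$.

If $y$ is not small, then $y\to x$, so $y\ge 5$ is coprime to $6$ and
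$\gcd(x,6)=\gcd(m,6)$. From $x<y\le 2g$ and $(m-6)y<5x$ we get $3\le m\le 10$
and $m<x+6$. If $x\mid m-1$, then $x$ and $m$ are coprime to $6$, so
$m\in\{5,7\}$ and $x=1$. Hence $x$ is always small, and $(x,m)$ is one of
$$
(1,5),\ (2,4),\ (3,3),\ (4,4),\ (4,8),\ (6,6).
$$
The last three pairs make both $g$ and $x$ even. The first three force
$y\equiv 1\pmod 6$, in the third case because $3\nmid g$. They give series 4,
5 and 6.
\end{proof}

\begin{lemma}
The types $(2,3,8)$, $(2,5,10)$ and $(3,4,12)$ do not occur.
\end{lemma}

\begin{proof}
For these types $I=x+y-(2p-1)g=g-(z-x)-(z-y)$. The coprime numbers $x$ and
$y$ have sum greater than $3$, so $x<y$. Hence $g\ge 2$, and so $y\ne z$. Now
$I\ge 1$ and $z-x>z-y\ge 1$ give
$$
g\ge 4,\qquad x\ge g+2\ge 6,\qquad \big(p-\tfrac12\big)g+1\le y<pg.
$$
A small $y$ satisfies these inequalities only for $(y,g)=(10,6)$, and this
pair is not coprime. Thus $y\to x$. From $my>d-z$ and $(m-1)y<z+w$ we obtain
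$$
\frac{r}{p}-1<m<1+\frac{p+q}{p-1/2}.
$$
This is impossible for $(3,4,12)$. For the other two types it gives $m=r/2$,
so $x=m(z-y)$. Then $x\nmid m-1$, so $x$ is small, and $x\ge 6$ forces
$x=2m$. But now $x$, $y=z-2$ and $z$ are all even.
\end{proof}

\section{Narrow types}
\label{section:narrow}

In each narrow type there is a positive integer $s$ such that the following
formulas hold.
$$
\begin{array}{c|cc|cccc}
 & u & w & d & d-u & d-z & d-w\\ \hline
\mathrm{N}_1 & 3s & z+s & 3z+3s & 3z & 2z+3s & 2z+2s\\
\mathrm{N}_2 & 2s & z+s & 3z+2s & 3z & 2z+2s & 2z+s\\
\mathrm{N}_3 & 2s & 2z-s & 4z & 2w & 3z & 2z+s\\
\mathrm{N}_4 & 2s & 2z+s & 4z+2s & 4z & 3z+2s & 2z+s
\end{array}
$$
In all four cases $\gcd(s,z)=1$ and $I=v-z+s$. So $v$ lies in the narrow range
$z-s<v<z$.

\begin{lemma}
The only weights of a narrow type are $(6,9,10,13)$, $(9,12,13,16)$ and
$(9,15,17,20)$.
\end{lemma}

\begin{proof}
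Clearly $s\ge 2$. If $s=2$, then $u$ and $v=z-1$ are even, while $d$ is odd or
$w$ is even. This contradicts well-formedness. So $s\ge 3$, $z>2s$ and
$v\ge s+2\ge 5$. If $v\to u$, then $v$ is coprime to $zw$, and the column
$d-u$ gives $v\le 4$. Hence $v$ divides $d$, $d-z$ or $d-w$.

Suppose that $u$ also divides one of these three numbers. As $s\nmid 2z$, the
table shows that the type is not $\mathrm{N}_1$ and that $2s\mid 3z$. So
$s=3$, $z$ is even, $v$ is odd, and $v=z-1\ge 7$. Modulo $v$, the triple
$(d,d-z,d-w)$ is $(9,8,5)$, $(4,3,5)$ or $(10,9,5)$. Hence $v=9$ and $z=10$.
Since $\gcd(u,v)=3$ divides $d$, the type is $\mathrm{N}_2$, and we get
$(6,9,10,13)$.

From now on $u\to v$, so $u$ is coprime to $zw$.

\smallskip
\emph{Types $\mathrm{N}_1$, $\mathrm{N}_3$, $\mathrm{N}_4$.} The prime $e=u/s$
divides $d$, and hence $v=eh$ for an integer $h$. As $v$ is not coprime to
$u$, it cannot point to $z$ or $w$. So $d=mv$. In $\mathrm{N}_3$ and
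$\mathrm{N}_4$ the numbers $z$, $w$ and therefore $s$ are odd. Thus $s$ is
coprime to $mh=d/e$, which equals $w$, $2z$, $w$ in the three types. Now
$u\mid(m-1)v$ gives $s\mid m-1$.

In $\mathrm{N}_1$ we have $2z/3<v<z$ and $3z<d\le 4z$. So $m\in\{4,5\}$,
$s=m-1$ and $I=2s-(m-3)h$. Recall that $0<I<s$. For $m=4$ we get
$h\in\{4,5\}$, that is, $(9,12,13,16)$ and $(9,15,17,20)$. For $m=5$ we get
$h=3$ and $z=11<u$, which is impossible.

In $\mathrm{N}_3$ we have $4<m<8$, because $z/2<v<z$. In $\mathrm{N}_4$ we
have $4<m<10$, and $m$ is odd. So either $(s,m)=(3,7)$, or $(s,m)=(5,6)$ and
the type is $\mathrm{N}_3$. In the first case parity gives $v=z-1$, and
$7(z-1)=d\le 4z+6$ contradicts $z>6$. In the second case $z=3h$ is odd and
greater than $10$, so $I=5-h\le 0$.

\smallskip
\emph{Type $\mathrm{N}_2$.} Here $z$ and $w$ are odd, so $s$ is even, and $d$
and $v$ are odd. If $v\to z$, then $v$ divides $2w$ and is coprime to $w$,
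contrary to $v\ge 5$.

If $mv=d$, then $m$ is odd and $3<m<8$. Since $u$ divides $m(d-v)=(m-1)d$, we
have $2s\mid 3(m-1)$. So $m=5$, $s=6$ and $5v=3z+12$. Thus
$z\equiv 1\pmod{10}$ and $z>12$, whence $5I=42-2z\le 0$.

If $mv=d-w=2z+s$, then $m$ is even and $2<m<5$, so $m=4$. Then $8s$ divides
$4(d-v)=10z+7s$. Thus $s=10$, $z\equiv 1\pmod 8$ and $z>20$, whence
$4I=50-2z\le 0$.
\end{proof}

\section{Types A, B and C}
\label{section:ABC}

In each of these types there is an integer $s\ge 0$ such that the following
formulas hold.
$$
\begin{array}{c|cc|cccc}
 & z & w & d & d-u & d-z & d-w\\ \hline
\mathrm{A} & u+s & u+2s & \boxed{3u+4s} & 2w & \boxed{2u+3s} & 2z\\[2pt]
\mathrm{B} & u+2s & u+3s & \boxed{3u+6s} & 2w & \boxed{2u+4s} & \boxed{2u+3s}\\[2pt]
\mathrm{C} & u+2s & 2u+3s & \boxed{4u+6s} & 3z & \boxed{3u+4s} & w
\end{array}
$$
In all three cases $\gcd(u,s)=1$ and $I=v-s$. If $s=0$, then the type is C,
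and the weights $(1,1,1,2)$ lie in series 19. So let $s\ge 1$. The equality
$v=z$ is (S3) in type B, and contradicts Lemma~\ref{lemma:arrows} in types A
and C. Thus
$$
1\le s<v<z.
$$

\begin{lemma}
Either $v$ divides a boxed entry in the row of its type, or the weights are
$(2,3,4,7)$ or $(1,3,5,8)$.
\end{lemma}

\begin{proof}
Suppose that $v\to u$ in type A or B, or that $v\to w$ in type A. By
Lemma~\ref{lemma:arrows} we get $v=2$ and $s=1$. Then the two weights that
must be coprime to $v$ are consecutive integers, which is absurd. In type C,
the relation $v\to w$ implies $v\mid d$.

Let $v\to u$ in type C. Then $v=3$, $s\le 2$ and $3\nmid zw$, so $3\nmid u$.
The weight $u$ divides one of $6s$, $4s$, $6s-3$, and hence $u\mid 4$. Since
$\gcd(u,s)=1$ and $3\nmid u+2s$, the pair $(u,s)$ is $(2,1)$ or $(1,2)$.
\end{proof}

So we may assume that
\begin{equation}
\label{eq:L}
mv=L=\alpha u+\beta s,
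\end{equation}
where $m$ is an integer and $L$ is one of the seven boxed linear forms.

\begin{lemma}
Theorem~\ref{theorem:numerical} holds for the types A, B and C if $u$ does not
point to $v$.
\end{lemma}

\begin{proof}
We have $u>1$. Reducing $d$, $d-z$ and $d-w$ modulo $u$, we see that
$u\in\{2,3,4\}$ in type A, and $u\in\{2,3,4,6\}$ in types B and C. If $u$ is
even, then so is $z$ or $w$; hence $s$ and $v$ are odd, and $v\ge s+2$. If
$3\mid u$, then $3\nmid d$ or $3\mid w$; hence $3\nmid sv$.

\smallskip
\emph{Type A.} Since $v<s+u$, we have $u\ne 2$. If $u=4$, then $v=s+2$ is odd
and $L$ equals $4v+4$ or $3v+2$, which is impossible. So $u=3$. If $v=s+1$,
then $L$ equals $4v+5$ or $3v+3$, and we get $(3,5,7,11)$. If $v=s+2$, then
$s\equiv 2\pmod 3$, and we get series 7.

\smallskip
\emph{Types B and C.} The values of $L$ are as follows.
$$
\begin{array}{c|ccc|cc}
u & \multicolumn{3}{c|}{\mathrm{B}} & \multicolumn{2}{c}{\mathrm{C}}\\ \hline
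2 & 6(s+1) & 4(s+1) & 3s+4 & 2(3s+4) & 2(2s+3)\\
4 & 6(s+2) & 4(s+2) & 3s+8 & 2(3s+8) & 4(s+3)\\
6 & 6(s+3) & 4(s+3) & 3(s+4) & 6(s+4) & 2(2s+9)\\
3 & 3(2s+3) & 2(2s+3) & 3(s+2) & 6(s+2) & 4s+9
\end{array}
$$
The weight $v$ is coprime to $u$, so we may cancel from $L$ any prime that
divides $u$.

Let $u$ be even. Then $v\nmid s+3$, because the odd part of $s+3$ is less than
$s+2$. Each of $3s+4$, $2s+3$, $3s+8$, $2s+9$ is, in its own row, odd, greater
than $z$, less than $5v$ and different from $3v$. So $v$ does not divide it.
Three cases remain, and in each of them $s+2\le v<z$ determines $v$.
\begin{itemize}
\item Type B, $u=2$ and $v\mid 3(s+1)/2$. Then $v=3(s+1)/2$ and
$s\equiv 1\pmod 4$. This is series 8.
\item Type B, $u=4$ and $v\mid 3(s+2)$. Then $v=s+2$. We get $(3,4,6,7)$ and
series 9.
\item Type B or C, $u=6$ and $v\mid s+4$. Then $v=s+4$ and
$s\equiv 1\pmod 6$. We get $(5,6,8,9)$, $(5,6,8,15)$, and series 10 and 11.
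\end{itemize}

Let $u=3$, so that $s+1\le v<z=2s+3$. Again there are three cases.
\begin{itemize}
\item Type B and $v\mid 2z$. As $z$ is coprime to $6$ and $2v<2z\le 5v$, we
have $2z=5v$. Then $s=1$, $v=2$ and $w=6$, although $w$ must be coprime
to $v$.
\item Type B and $v\mid s+2$, or type C and $v\mid 2(s+2)$. Either $v=s+2$ and
$s\equiv 2\pmod 3$, which gives series 12 and 13, or the type is C and
$(s,v)=(1,2)$, which gives $(2,3,5,9)$.
\item Type C and $v\mid 4s+9$. This number is coprime to $6$ and lies strictly
between $v$ and $7v$. So it equals $5v$, and $v>s$ forces $s=4$. We get
$(3,5,11,18)$.\qedhere
\end{itemize}
\end{proof}

Now suppose that $u\to v$. Put $\delta=4$ in type A, and $\delta=6$ in types B
and C. Since $u$ is coprime to $z$ and $w$, it is coprime to $\delta$.
Therefore
\begin{equation}
\label{eq:parity}
\begin{gathered}
3u+4s\text{ and }3u+6s\text{ are odd},\qquad 4\nmid 2u+4s,\\
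3\nmid 2u+3s\text{ and }3\nmid 4u+6s\text{ in types B and C}.
\end{gathered}
\end{equation}
As $d\equiv\delta s\pmod u$, there is an integer $k$ such that
$$
ku=\delta s-v.
$$
In particular, $\gcd(u,v)=1$ and $u\ne v$. Eliminating $s$ from this equation
and \eqref{eq:L}, we get $(\delta m-\beta)v=(\delta\alpha+\beta k)u$. Hence
\begin{equation}
\label{eq:key}
u\mid\delta m-\beta,\qquad v\mid\delta\alpha+\beta k.
\end{equation}
If $u<v$, then $m$ is bounded, and if $v<u$, then $k$ is bounded. In both
cases \eqref{eq:key} leaves very few values for the smallest weight.

\begin{lemma}
Theorem~\ref{theorem:numerical} holds for the types A, B and C if $u\to v$ and
$u<v$.
\end{lemma}

\begin{proof}
We have $L/z<m<\alpha+\beta$. The table below lists all $m$ in this range that
are allowed by \eqref{eq:parity}, and all divisors $u$ of $\delta m-\beta$
that are coprime to $\delta$. The value $u=1$ is listed only if $m<\beta$,
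because it gives $mv=\alpha+\beta s<\beta(s+1)\le\beta v$.

Once $m$ and $u$ are known, \eqref{eq:L} is a linear equation in $s$ and $v$,
which we solve subject to $u<v$, $s<v$ and $\gcd(u,s)=1$. Two more conditions
are used. In type A with $m=3$, the weight $u$ divides $4s-v=3s-2u/3$, so
$u=9$ and $s\equiv 2\pmod 3$. For $L=2u+4s$ the weight $v$ is even, so $w$ is
odd and $s$ is even.

\begin{center}
\small
$\begin{array}{cc|c|c|c|l|l}
 & L & m & \delta m-\beta & u & (s,v) & \text{weights}\\ \hline
\mathrm{A} & 3u+4s & 5 & 16 & \text{none} & & \\ \hline
\mathrm{A} & 2u+3s & 3 & 9 & 3,\,9 & (3n+2,3n+8) & \text{series 14}\\
 & & 4 & 13 & 13 & (26-4I,26-3I) & (13,v,39-4I,65-8I),\ I\le 4\\ \hline
\mathrm{B} & 3u+6s & 5 & 24 & 1 & (5n-3,6n-3) & \text{series 15}\\
 & & 7 & 36 & \text{none} & & \\ \hline
\mathrm{B} & 2u+4s & 3 & 14 & 1 & (6n-2,8n-2) & \text{series 16}\\
 & & 3 & 14 & 7 & (6n-2,8n+2) & \text{series 17}\\
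 & & 5 & 26 & 13 & (16,18) & (13,18,45,61)\\ \hline
\mathrm{B} & 2u+3s & 2 & 9 & 1 & (2n-2,3n-2) & \text{series 18}\\
 & & 4 & 21 & 7 & (14-4I,14-3I) & (7,v,35-8I,49-12I),\ I\le 2\\ \hline
\mathrm{C} & 4u+6s & 4 & 18 & 1 & (2n-2,3n-2) & \text{series 19}\\
 & & 5 & 24 & 1 & (5n-4,6n-4) & \text{series 20}\\
 & & 7 & 36 & \text{none} & & \\
 & & 8 & 42 & 7 & (14-4I,14-3I) & (7,v,35-8I,56-12I),\ I\le 2\\ \hline
\mathrm{C} & 3u+4s & 3 & 14 & 1 & (3n-3,4n-3) & \text{series 21}\\
 & & 3 & 14 & 7 & (3n,4n+7) & \text{series 22}\\
 & & 5 & 26 & 13 & (39-5I,39-4I) & (13,v,91-10I,143-15I),\ I\le 6
\end{array}$
\end{center}
All weights in the last column appear in Table~\ref{table:series} or in
Table~\ref{table:sporadic}.
\end{proof}

\begin{lemma}
Theorem~\ref{theorem:numerical} holds for the types A, B and C if $u\to v$ and
$v<u$.
\end{lemma}

\begin{proof}
Since $ku>-v>-u$, we have $k\ge 0$. The equation $ku=\delta s-v$, together
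with $s\le v-1$, $u\ge v+1$ and $\gcd(u,\delta)=1$, gives
$$
(\delta-1-k)v\ge\delta+k,\qquad \gcd(v,\delta)=\gcd(k,\delta).
$$
In particular, $k\le\delta-2$. The table below lists the values of $k$ for
which $\gcd(k,\delta)$ can divide $L$ by \eqref{eq:parity}, and then the
divisors $v$ of $\delta\alpha+\beta k$ that satisfy both displayed conditions
and \eqref{eq:parity}.
$$
\begin{array}{cc|l|l|l}
 & L & k & \delta\alpha+\beta k & (k,v)\\ \hline
\mathrm{A} & 3u+4s & 1 & 16 & \text{none}\\
\mathrm{A} & 2u+3s & 0,1,2 & 8,11,14 & (0,4),\ (0,8),\ (1,11),\ (2,14)\\
\mathrm{B} & 3u+6s & 1,3 & 24,36 & (3,9)\\
\mathrm{B} & 2u+4s & 0,1,2,3,4 & 12,16,20,24,28 & (0,6),\ (2,10),\ (4,14)\\
\mathrm{B} & 2u+3s & 1,2,4 & 15,18,24 & (1,5)\\
\mathrm{C} & 4u+6s & 1,2,4 & 30,36,48 & (1,5),\ (2,4),\ (4,16)\\
\mathrm{C} & 3u+4s & 1,3 & 22,30 & (1,11),\ (3,15)
\end{array}
$$

Let $k=0$, so that $s=v/\delta$. If $v=4$, then $L=2u+3$ is odd. If $v=6$,
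then $w=u+3$ is not coprime to $v$. So $v=8$ divides $2u+6$, and we get
series 23.

Let $k=1$. Then $s=v-I$ and $u=(\delta-1)v-\delta I>v$. We get
$$
\begin{array}{lll}
\mathrm{A}: & (11,\,33-4I,\,44-5I,\,55-6I), & I\le 5,\\
\mathrm{B}: & (5,\,25-6I,\,35-8I,\,40-9I), & I\le 3,\\
\mathrm{C}: & (5,\,25-6I,\,35-8I,\,65-15I), & I\le 3,\\
\mathrm{C}: & (11,\,55-6I,\,77-8I,\,143-15I), & I\le 7.
\end{array}
$$

Let $k\ge 2$. We list all $s<v$ for which $u=(\delta s-v)/k$ is an odd integer
greater than $v$, and keep those for which $v\mid L$.
$$
\begin{array}{cc|l|l|l}
 & (k,v) & s & L & \text{weights}\\ \hline
\mathrm{A} & (2,14) & 11,12,13 & 7s-14 & (14,17,29,41)\\
\mathrm{B} & (3,9) & 7,8 & 12s-9 & \text{none}\\
\mathrm{B} & (2,10) & 6,8 & 10s-10 & (10,13,25,31),\ (10,19,35,43)\\
\mathrm{B} & (4,14) & \text{none} & & \text{none}\\
\mathrm{C} & (2,4) & 3 & 46 & \text{none}\\
\mathrm{C} & (4,16) & 14 & 152 & \text{none}\\
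\mathrm{C} & (3,15) & 11,12,13,14 & 10s-15 & (15,19,43,74)
\end{array}
$$
All weights found for $k\ge 1$ appear in Table~\ref{table:sporadic}.
\end{proof}

\section{Type D}
\label{section:D}

The equations $d=2w+u=3z+v$ and the definition of $I$ give
$$
z=u+v-2I,\qquad w=u+2v-3I,\qquad d=3u+4v-6I.
$$
Since $w\to u$ and $z\to v$, we have
\begin{equation}
\label{eq:coprime}
\gcd(u,z)=\gcd(z,w)=\gcd(w,v)=1.
\end{equation}

\begin{lemma}
Theorem~\ref{theorem:numerical} holds for the type D.
\end{lemma}

\begin{proof}
From $z\ge v$ we get $u\ge 2I\ge 2$. Then $z>u$ by \eqref{eq:coprime}, so
$v>2I$. If $v\to u$, then $v\mid 2w$, and so $v\le 2$, which is false. If
$u\to v$, then $u\mid 3z$, so $u=3$, $I=1$ and $w=2v$, contrary to
\eqref{eq:coprime}. Hence each of $u,v$ divides one of $d$, $d-z$, $d-w$, and
therefore
\begin{equation}
\label{eq:D}
u\text{ divides }4v-6I\text{ or }3v-4I,\qquad
v\text{ divides }3u-6I,\ 2u-4I\text{ or }2u-3I.
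\end{equation}

If $u=2I$, then $v=z$, and $u$ divides $4z$ or $3z$. So $u\in\{2,4\}$ and $z$
is odd. We get series 24 and 25.

If $u>2I$, then the five numbers in \eqref{eq:D} are positive. For $u\le v$
this leaves four possibilities for $v$, and for $v<u$ it leaves five
possibilities for $u$:
\begin{gather*}
v=3u-6I,\quad 2v=3u-6I,\quad v=2u-4I,\quad v=2u-3I;\\
u=4v-6I,\quad 2u=4v-6I,\quad 3u=4v-6I,\quad u=3v-4I,\quad 2u=3v-4I.
\end{gather*}
They correspond, in this order, to the rows of the table below. In each row
the weights are expressed through $I$ and an integer $h$, which must be
coprime to $I$. The bound for $h$ restates $u\le v$ or $v<u$. The next column
is condition \eqref{eq:D} for the smaller of $u,v$. In row 2 we also use that
$z$ is odd, so that the even number $u$ cannot divide $3v-4I=9h-13I$. In row 7
the case $h=7$ requires $21\mid 56-7I$, which gives $I=2$.

\begin{center}
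\footnotesize
$\begin{array}{c|l|l|l|l|l}
 & (u,v,z,w) & \text{bound} & h\text{ divides} &
 \text{by \eqref{eq:coprime}} & (h,I)\\ \hline
1 & (h,3h-6I,4h-8I,7h-15I) & h\ge 3I & 30\text{ or }22 &
 \gcd(h,6)=1,\ 2\mid I & (11,2)\\
2 & (2h,3h-3I,5h-5I,8h-9I) & h\ge 3I & 9 & 3\nmid h & \text{none}\\
3 & (h,2h-4I,3h-6I,5h-11I) & h\ge 4I & 22\text{ or }16 &
 2\nmid h,\ 2\mid I & (11,2)^*\\
4 & (h,2h-3I,3h-5I,5h-9I) & h\ge 3I & 18\text{ or }13 &
 3\nmid h,\ 2\mid hI & (13,2),(13,4)\\
5 & (4h-6I,h,5h-8I,6h-9I) & h>2I & 24,16\text{ or }15 &
 \gcd(h,6)=1 & (5,1),(5,2)^*\\
6 & (2h-3I,h,3h-5I,4h-6I) & h>3I & 15,10\text{ or }9 &
 \gcd(h,6)=1 & (5,1)^*\\
7 & (4h-2I,3h,7h-4I,10h-5I) & h>2I & 4,8\text{ or }7 & 2\nmid h & (7,2)^*\\
8 & (3h-4I,h,4h-6I,5h-7I) & h>2I & 18,12\text{ or }11 &
 2\nmid h,\ 2\mid I & \{9,11\}\times\{2,4\}\\
9 & (3h-2I,2h,5h-4I,7h-5I) & h>2I & 12,8\text{ or }7 &
 2\nmid h,\ 2\mid I & (7,2)^*
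\end{array}$
\end{center}

The five starred pairs violate \eqref{eq:coprime}: they give $(z,w)=(21,33)$,
$(9,12)$, $(10,14)$, $(27,39)$ in rows 3, 5, 6, 9, and $(v,w)=(21,60)$ in
row 7. The other eight pairs give
\begin{gather*}
(11,21,28,47),\ (13,20,29,47),\ (13,14,19,29),\ (5,14,17,21),\\
(9,19,24,31),\ (9,11,12,17),\ (11,25,32,41),\ (11,17,20,27),
\end{gather*}
which appear in Table~\ref{table:sporadic}.
\end{proof}

We have treated all types of Lemma~\ref{lemma:types}. This proves
Theorem~\ref{theorem:numerical}, and with it Theorem~\ref{theorem:main}.

\appendix

\section{Tables}
\label{section:tables}

In Table~\ref{table:series}, the letter $n$ runs through the positive
integers, with the two restrictions shown. In Table~\ref{table:sporadic}, the
degree is $d=a_0+a_1+a_2+a_3-I$.

\begin{longtable}{|c|l|c|c|}
\caption{Infinite series}\label{table:series}\\
\hline
No. & $(a_0,a_1,a_2,a_3)$ & $d$ & $I$\\ \hline
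\endfirsthead
\hline
No. & $(a_0,a_1,a_2,a_3)$ & $d$ & $I$\\ \hline
\endhead
\hline
\endfoot
1 & $(3,3n,3n+1,3n+1)$ & $9n+3$ & $2$\\
2 & $(3,3n+1,3n+2,3n+2)$ & $9n+6$ & $2$\\
3 & $(6,6n+3,6n+5,6n+5)$ & $18n+15$ & $4$\\
4 & $(1,6n-5,10n-8,15n-12)$ & $30n-24$ & $n$\\
5 & $(2,6n+1,8n+2,12n+3)$ & $24n+6$ & $2n+2$\\
6 & $(3,6n+1,6n+2,9n+3)$ & $18n+6$ & $3n+3$\\
7 & $(3,3n+1,3n+2,6n+1)$ & $12n+5$ & $2$\\
8 & $(2,6n-3,8n-4,12n-7)$ & $24n-12$ & $2n$\\
9 & $(4,2n+3,4n+6,6n+7)$ & $12n+18$ & $2$\\
10 & $(6,6n+5,12n+8,18n+9)$ & $36n+24$ & $4$\\
11 & $(6,6n+5,12n+8,18n+15)$ & $36n+30$ & $4$\\
12 & $(3,3n+1,6n+1,9n)$ & $18n+3$ & $2$\\
13 & $(3,3n+1,6n+1,9n+3)$ & $18n+6$ & $2$\\
14 & $(9,3n+8,3n+11,6n+13)$ & $12n+35$ & $6$\\
15 & $(1,6n-3,10n-5,15n-8)$ & $30n-15$ & $n$\\
16 & $(1,8n-2,12n-3,18n-5)$ & $36n-9$ & $2n$\\
17 & $(7,8n+2,12n+3,18n+1)$, \ $7\nmid n-5$ & $36n+9$ & $2n+4$\\
18 & $(1,3n-2,4n-3,6n-5)$ & $12n-9$ & $n$\\
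19 & $(1,3n-2,4n-3,6n-4)$ & $12n-8$ & $n$\\
20 & $(1,6n-4,10n-7,15n-10)$ & $30n-20$ & $n$\\
21 & $(1,4n-3,6n-5,9n-7)$ & $18n-14$ & $n$\\
22 & $(7,4n+7,6n+7,9n+14)$, \ $7\nmid n$ & $18n+28$ & $n+7$\\
23 & $(8,4n+5,4n+7,4n+9)$ & $12n+23$ & $6$\\
24 & $(2,2n+1,2n+1,4n+1)$ & $8n+4$ & $1$\\
25 & $(4,2n+3,2n+3,4n+4)$ & $8n+12$ & $2$\\
\end{longtable}

\begin{longtable}{|c|>{\raggedright\arraybackslash}p{0.86\textwidth}|}
\caption{Sporadic cases}\label{table:sporadic}\\
\hline
$I$ & $(a_0,a_1,a_2,a_3)$\\ \hline
\endfirsthead
\hline
$I$ & $(a_0,a_1,a_2,a_3)$\\ \hline
\endhead
1 & $(1,3,5,8)$, $(2,3,5,9)$, $(3,3,5,5)$, $(3,5,7,11)$, $(3,5,7,14)$,
$(3,5,11,18)$, $(5,14,17,21)$, $(5,19,27,31)$, $(5,19,27,50)$,
$(7,11,27,37)$, $(7,11,27,44)$, $(9,15,17,20)$, $(9,15,23,23)$,
$(11,29,39,49)$, $(11,49,69,128)$, $(13,23,35,57)$, $(13,35,81,128)$\\ \hline
2 & $(1,3,4,6)$, $(1,4,6,9)$, $(1,6,10,15)$, $(2,3,4,7)$, $(3,4,5,10)$,
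$(3,4,6,7)$, $(3,4,10,15)$, $(5,13,19,22)$, $(5,13,19,35)$, $(6,9,10,13)$,
$(7,8,19,25)$, $(7,8,19,32)$, $(9,12,13,16)$, $(9,12,19,19)$,
$(9,19,24,31)$, $(10,19,35,43)$, $(11,21,28,47)$, $(11,25,32,41)$,
$(11,25,34,43)$, $(11,43,61,113)$, $(13,18,45,61)$, $(13,20,29,47)$,
$(13,20,31,49)$, $(13,31,71,113)$, $(14,17,29,41)$\\ \hline
3 & $(5,7,11,13)$, $(5,7,11,20)$, $(11,21,29,37)$, $(11,37,53,98)$,
$(13,17,27,41)$, $(13,27,61,98)$, $(15,19,43,74)$\\ \hline
4 & $(5,6,8,9)$, $(5,6,8,15)$, $(9,11,12,17)$, $(10,13,25,31)$,
$(11,17,20,27)$, $(11,17,24,31)$, $(11,31,45,83)$, $(13,14,19,29)$,
$(13,14,23,33)$, $(13,23,51,83)$\\ \hline
5 & $(11,13,19,25)$, $(11,25,37,68)$, $(13,19,41,68)$\\ \hline
6 & $(11,19,29,53)$, $(13,15,31,53)$\\ \hline
7 & $(11,13,21,38)$\\ \hline
\end{longtable}

\begin{remark}
\label{remark:tables}
The tables of \cite{CS} have $35$ series and $67$ sporadic entries. Apart from
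the order, the differences from ours are the following.
\begin{itemize}
\item The six series labelled X.3(1) in \cite{CS} are our series 22, split
according to $n$ modulo $7$.
\item The six series labelled XI.3(14) in \cite{CS} together consist of the
weights $(7,2h,3h,(9h-7)/2)$ with $d=9h$, where $h\ge 5$ is odd and
$7\nmid h$. Those with $h=4n+1$ form our series 17. The others have two even
weights and an odd degree, so they are not well-formed.
\item The sporadic entry $(3,3,4,4)$ of \cite{CS} is the first member of
series 1.
\item The sporadic entry $(6,7,9,10)$ of \cite{CS}, of degree $27$, is not
well-formed. This was noticed in \cite{JKW}, where it is also pointed out
that the entries of the tables have to be tested for well-formedness.
\end{itemize}
\end{remark}

\end{document}
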